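\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\des{des}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\asc{asc}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\comaj{comaj}
\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\evac{evac}
\DeclareMathOperator\st{st}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{Symmetry of descents and major index\\ on graded posets and standard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
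\maketitle

\begin{abstract}
For every graded poset and every natural labeling, we construct an explicit involution on linear extensions that complements both the number of descents and the major index. It is a fixed product of polynomially many local moves, and it does not use the involution principle. Elizalde gave such involutions, for the number of descents only, when the poset is a rectangle or a truncated staircase.

The construction extends to sign-graded posets. On standard Young tableaux it becomes a product indexed by Farey fractions, which is the Lalanne--Kreweras involution for two-row rectangles. It proves bijectively that the major index is symmetric on every shape, and jointly with descents on rectangles, solving two problems of Elizalde. The same method gives a direct descent-set-preserving bijection between any two natural labelings of a poset, and it applies to unimodular triangulations of Gorenstein polytopes. By separate arguments, we determine the shapes with a symmetric descent distribution, and we prove the remaining case of a conjecture of Sulanke.
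\end{abstract}

\section{Introduction}\label{sec:intro}

Among Dyck paths of semilength $n$, those with $h$ valleys are as numerous as those with $n-1-h$ valleys. This can be read off the formula for the Narayana numbers, and it is explained bijectively by the Lalanne--Kreweras involution~\cite{Kreweras,Lalanne}. Dyck paths encode the linear extensions of a product of two chains of sizes $2$ and $n$, and their symmetry is a case of a theorem about all graded posets. We need some notation to state it.

Let $P$ be a poset with $p\ge1$ elements, and write $x\lessdot x'$ if $x'$ covers $x$. We say that $P$ is {\em graded} if all its maximal chains have the same size. A {\em linear extension} is a word $w=w_1\dots w_p$ listing the elements of $P$ so that $x$ precedes $x'$ whenever $x<x'$. Let $\cL(P)$ be the set of these words. Call two distinct elements {\em neighbors} if they are incomparable or one covers the other. Consecutive letters of a linear extension are always neighbors.

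A {\em labeling} is a function $\omega:P\to\R$ that takes different values on any two neighbors, such as a bijection $P\to\{1,\dots,p\}$. It is {\em natural} if $\omega(x)<\omega(x')$ whenever $x\lessdot x'$. Let $\Des_\omega(w)=\{i:\omega(w_i)>\omega(w_{i+1})\}$, and
$$\des_\omega(w)=|\Des_\omega(w)|,\qquad \maj_\omega(w)=\sum_{i\in\Des_\omega(w)}i,\qquad \comaj_\omega(w)=\sum_{i\in\Des_\omega(w)}(p-i).$$

\begin{theorem}[{Stanley \cite[Prop.~19.3]{Stanley72}}]\label{thm:stanley}
For a natural labeling $\omega$, the distribution of $\des_\omega$ on $\cL(P)$ is symmetric if and only if $P$ is graded.
\end{theorem}

The original proof uses reciprocity for $P$-partitions. As Farley~\cite{Farley} recounts, Stanley asked for a combinatorial proof in 1981. Gasharov~\cite{Gasharov} found one when chains have at most three elements. Farley treated all graded posets by means of the Garsia--Milne involution principle, and asked for more natural bijections. Br\"and\'en~\cite{Branden04} extended the symmetry to sign-graded posets, and in~\cite[Sec.~6]{Branden08} he explained it by a group action for certain canonical labelings. These labelings are not natural once $P$ has a three-element chain, and the passage to natural labelings again goes through $P$-partitions.

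The closest earlier work concerns tableaux. Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a partition of $N$ with conjugate $\lambda'$, and let $P_\lambda$ be the set of its cells $(r,s)$, in row $r$ and column $s$, ordered coordinatewise. We identify the set $\SYT(\lambda)$ of standard Young tableaux with $\cL(P_\lambda)$, by letting $w_i$ be the cell containing $i$. In English notation, $i$ is a {\em descent} of a tableau if $i+1$ is in a lower row than $i$, and an {\em ascent} if it is in a higher row. The statistics $\des$, $\maj$ and $\comaj$ without a subscript refer to these descents, and $\asc$ counts ascents. Ascents of tableaux are descents for the natural labeling that numbers the cells row by row.

Elizalde~\cite{Elizalde} constructed direct involutions complementing $\des$ on rectangles, and $\asc$ on rectangles and truncated staircases. He asked for extensions to other graded shapes, to other graded posets such as products of three chains, and to the major index. Elizalde and Striker~\cite{ElizaldeStriker} recently gave a direct bijection relating the row and column labelings of any skew shape. They note that no direct bijection relating two natural labelings of a general poset was known. In this paper we answer these questions with a single construction.

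Section~\ref{sec:main} states the results. Section~\ref{sec:bij} defines the bijections, and Section~\ref{sec:proofs} determines their effect on descents. Section~\ref{sec:properties} compares them with the Lalanne--Kreweras involution and with Br\"and\'en's work. Section~\ref{sec:tableaux} settles two further questions about tableaux left open in~\cite{Elizalde}. Section~\ref{sec:polytopes} extends the method to polytopes, and Section~\ref{sec:open} describes what remains open.

\section{Main results}\label{sec:main}

Our main theorem covers every naturally labeled poset for which the symmetry in Theorem~\ref{thm:stanley} holds.

\begin{theorem}\label{thm:graded}
Let $P$ be a graded poset whose maximal chains have $m$ elements, let $\rho:P\to\{0,\dots,m-1\}$ be its rank function, and let $\omega$ be any natural labeling. The map $\Phi$ of Definition~\ref{def:Phi} is an involution on $\cL(P)$ such that, for all $w\in\cL(P)$,
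\begin{align*}
\des_\omega(w)+\des_\omega(\Phi(w))&=p-m,\\
\maj_\omega(w)+\maj_\omega(\Phi(w))&=\binom p2-\sum_{x\in P}(m-1-\rho(x)).
\end{align*}
\end{theorem}

The map $\Phi$ is a composition of at most $m\binom p2$ moves, which we call flips. Each flip cuts the word into antichains and rearranges each of them by a simple rule. The sequence of flips does not depend on $w$. For labelings by $\{1,\dots,p\}$, the map is computable in time polynomial in $p$.

Theorem~\ref{thm:graded} is a case of a statement about arbitrary labelings. For $x\lessdot x'$, let $\eps_\omega(x,x')$ be $1$ if $\omega(x)>\omega(x')$, and $0$ otherwise. A {\em signed rank function} for $\omega$ is a map $\rho:P\to\Z$ such that
$$\rho(x')-\rho(x)=1-2\eps_\omega(x,x')\qquad\text{for all }x\lessdot x'.$$

\begin{theorem}\label{thm:signed}
Let $\omega$ be a labeling with a signed rank function $\rho$. The map $\Phi$ is an involution on $\cL(P)$ with the following properties, for all $w\in\cL(P)$.
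\begin{enumerate}[label=(\alph*)]
\item If $\rho$ has a constant value $\rho_+$ on the maximal elements, then
$$\maj_\omega(w)+\maj_\omega(\Phi(w))=\binom p2-\sum_{x\in P}(\rho_+-\rho(x)).$$
\item If $\rho$ has a constant value $\rho_-$ on the minimal elements, then
$$\comaj_\omega(w)+\comaj_\omega(\Phi(w))=\binom p2-\sum_{x\in P}(\rho(x)-\rho_-).$$
\item If both conditions hold, then $\des_\omega(w)+\des_\omega(\Phi(w))=p-1-(\rho_+-\rho_-)$.
\end{enumerate}
\end{theorem}

The labeled posets in part~(c) are Br\"and\'en's {\em sign-graded} posets. For tableaux we obtain the following, where $b(\lambda)=\sum_r(r-1)\lambda_r$.

\begin{theorem}\label{thm:SYT}
Let $\lambda$ be a partition of $N$.
\begin{enumerate}[label=(\alph*)]
\item There is an explicit involution $T\mapsto\wh T$ on $\SYT(\lambda)$ such that
$$\maj(T)+\maj(\wh T)=\binom N2+b(\lambda)-b(\lambda').$$
\item If $\lambda=(n^k)$, there is an explicit involution $T\mapsto\wh T$ such that
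$$\des(T)+\des(\wh T)=(k-1)(n+1)\quad\text{and}\quad \maj(T)+\maj(\wh T)=\frac{k(k-1)n(n+1)}2.$$
\item If $r+\lambda_r-1=m$ for every corner $(r,\lambda_r)$, there is an explicit involution $T\mapsto\wh T$ such that $\asc(T)+\asc(\wh T)=N-m$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) solve Problems 8.1 and 8.2 of~\cite{Elizalde}, and (b) strengthens \cite[Thm.~2.1]{Elizalde}. Part (c) extends \cite[Thms.~2.2 and~2.4]{Elizalde} to all the shapes on which $\asc$ is symmetric.

All of these involutions come from a bijection that changes the labeling. Given labelings $\omega,\omega'$ and a map $\delta:P\to\Z$, call the triple $(\omega,\omega',\delta)$ {\em compatible} if
\begin{equation}\label{eq:compatible}
\delta(x')-\delta(x)=\eps_{\omega'}(x,x')-\eps_\omega(x,x')\qquad\text{for all }x\lessdot x'.
\end{equation}

\begin{theorem}\label{thm:relabel}
For any compatible triple, the map $\Psi$ of Definition~\ref{def:flip} is a bijection on $\cL(P)$ with the following properties, for all $w\in\cL(P)$.
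\begin{enumerate}[label=(\alph*)]
\item If $\delta$ has a constant value $\delta_+$ on the maximal elements, then
$$\maj_{\omega'}(\Psi(w))=\maj_\omega(w)+\sum_{x\in P}(\delta_+-\delta(x)).$$
\item If $\delta$ has a constant value $\delta_-$ on the minimal elements, then
$$\comaj_{\omega'}(\Psi(w))=\comaj_\omega(w)+\sum_{x\in P}(\delta(x)-\delta_-).$$
\item If both conditions hold, then $\des_{\omega'}(\Psi(w))=\des_\omega(w)+\delta_+-\delta_-$.
\item If $\delta=0$, then $\Des_{\omega'}(\Psi(w))=\Des_\omega(w)$.
\end{enumerate}
\end{theorem}

Part (d) applies to any two natural labelings of any poset. It replaces the recursive bijection of \cite[Prop.~7.2]{Elizalde} with a direct one, of the kind sought in \cite[Sec.~5]{ElizaldeStriker}.

\section{The bijections}\label{sec:bij}

We place the elements of $P$ on the circle $\R/\Z$ according to their labels, and let them move at constant velocities. When consecutive letters of a linear extension collide, we rearrange them.

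Two familiar ideas lie behind this. The total displacement by $\delta$ is the translation of $P$-partitions used by Stanley and Br\"and\'en~\cite{Stanley72,Branden04}. Following a count through the degenerate moments of a continuous motion is a standard way to study $h$-vectors in discrete geometry; see, for example,~\cite{Welzl}.

\subsection{Collisions and flips}

Fix a compatible triple $(\omega,\omega',\delta)$. Multiplying a labeling by a positive constant does not change its descents, so we assume from now on that $\omega$ and $\omega'$ take values in $(-\frac12,\frac12)$. For instance, labels in $\{1,\dots,p\}$ can be divided by $2p+1$. Define the {\em position} of $x\in P$ at time $t\in[0,1]$, and its {\em velocity}, by
$$y_t(x)=(1-t)\,\omega(x)+t\,(\omega'(x)+\delta(x)),\qquad v(x)=\omega'(x)+\delta(x)-\omega(x).$$
Two distinct elements $x,x'$ {\em collide} at time $t$ if $y_t(x)-y_t(x')\in\Z$.

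\begin{lemma}\label{lem:collide}
Let $x,x'$ be distinct elements of $P$.
\begin{enumerate}[label=(\alph*)]
\item If $x\lessdot x'$, they never collide.
\item If they are incomparable, they collide at most $|\delta(x)-\delta(x')|+1$ times, and not at time $0$ or $1$. If they ever collide, then $v(x)\ne v(x')$.
\item If $\delta(x)=\delta(x')$ and they collide at time $t$, then $y_t(x)=y_t(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(t)=y_t(x)-y_t(x')$, an affine function of $t$, and let $d=\delta(x)-\delta(x')$. Then $|g(0)|<1$ and $|g(1)-d|<1$. If $d=0$, it follows that $|g(t)|<1$ for all $t$, proving~(c).

For (a), write $\eps=\eps_\omega(x,x')$ and $\eps'=\eps_{\omega'}(x,x')$. We have $g(0)\in(\eps-1,\eps)$ and $g(1)-d\in(\eps'-1,\eps')$. By~\eqref{eq:compatible}, $d=\eps-\eps'$. Hence $g(1)$, and with it every $g(t)$, lies in $(\eps-1,\eps)$.

For (b), the definition of a labeling gives $g(0)\ne0$ and $g(1)\ne d$, so neither value is an integer. If $g$ takes an integer value, it is therefore nonconstant, which means that $v(x)\ne v(x')$. In that case it takes each integer value at most once, and these values lie weakly between $0$ and~$d$.
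\end{proof}

A {\em collision time} is a time at which two incomparable elements collide. The {\em $t$-blocks} of $w\in\cL(P)$ are the maximal runs of consecutive letters on which $y_t$ is constant modulo~$1$.

\begin{definition}\label{def:flip}
The {\em flip} $F_t$ acts on $w\in\cL(P)$ as follows. In each $t$-block, and for each $j$, replace the letter having the $j$th smallest velocity in the block with the letter having the $j$th largest. If $t_1<\dots<t_M$ are the collision times, let
$$\Psi=F_{t_M}\circ\dots\circ F_{t_2}\circ F_{t_1}.$$
\end{definition}

For example, a block with velocities $3,8,1$ is rearranged to have velocities $3,1,8$.

\begin{lemma}\label{lem:flip}
Every $t$-block is an antichain, and $F_t$ is a well-defined involution on $\cL(P)$. It is the identity unless $t$ is a collision time. In particular, $\Psi$ is a bijection.
\end{lemma}

\begin{proof}
Suppose that a block contains $x<x''$, and choose $x'$ with $x\lessdot x'\le x''$. Then $x'$ appears after $x$ and no later than $x''$, so it is in the same block. This contradicts Lemma~\ref{lem:collide}(a). Thus blocks are antichains, and they are singletons unless $t$ is a collision time.

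By Lemma~\ref{lem:collide}(b), the velocities in a block are distinct, so the rule makes sense. Permuting consecutive letters that form an antichain produces another linear extension. The sequence of residues $y_t(w_i)\bmod1$ is unchanged, so $F_t(w)$ has the same blocks as $w$, as sets. A second application of $F_t$ restores each block.
\end{proof}

\subsection{The involution}

If $\rho$ is a signed rank function for $\omega$, then $(\omega,-\omega,\rho)$ is compatible, because $\eps_{-\omega}=1-\eps_\omega$.

\begin{definition}\label{def:Phi}
Let $\Phi$ be the map $\Psi$ for the triple $(\omega,-\omega,\rho)$. Its positions and velocities are
$$y_t=(1-2t)\,\omega+t\rho,\qquad v=\rho-2\omega.$$
\end{definition}

\begin{lemma}\label{lem:involution}
Let $G$ be the composition of the flips at the collision times $t<1/2$, applied in increasing order of $t$. Then $\Phi=G^{-1}\circ F_{1/2}\circ G$. In particular, $\Phi$ is an involution.
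\end{lemma}

\begin{proof}
We have $y_{1-t}=\rho-y_t$, and $\rho$ is integer-valued. Hence the same pairs collide at times $t$ and $1-t$, and so $F_{1-t}=F_t$. The flips after time $1/2$ are therefore those before time $1/2$ in the opposite order, and each of them is an involution.
\end{proof}

\subsection{The involution on tableaux}\label{sec:farey}

The {\em content} of a cell is $c(r,s)=s-r$. Two cells with the same content are not neighbors, so $c$ is a labeling of $P_\lambda$. In a standard tableau, $i+1$ is either strictly below and weakly left of $i$, or weakly above and strictly right of $i$. Thus the descents of a tableau are exactly its descents with respect to $c$. Content goes up by $1$ along rows and down by $1$ along columns, so $c$ is also a signed rank function for itself.

For $d\ge2$, define $C_d$ as follows. Cut the word of cells into maximal runs whose contents are congruent modulo $d$. In each run, replace the cell with the $j$th smallest content with the cell with the $j$th largest, for all $j$. Let $D=\lambda_1+k-2$ be the difference between the extreme contents of $\lambda$.

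\begin{proposition}\label{prop:farey}
List the reduced fractions in $(0,1)$ with denominator at most $D$ in increasing order, and let $d_1,\dots,d_L$ be their denominators. For $\omega=c/(2D+3)$ and $\rho=c$, we have
$$\Phi=C_{d_L}\circ\dots\circ C_{d_2}\circ C_{d_1}.$$
\end{proposition}

\begin{proof}
Let $\kappa=1/(2D+3)$. Then $v=(1-2\kappa)c$ and $y_t=\theta c$, where $\theta=\kappa+t(1-2\kappa)$ increases from $\kappa$ to $1-\kappa$. This interval contains all the listed fractions. Incomparable cells have contents differing by a nonzero integer of absolute value at most $D$, so they can only collide when $\theta$ is on the list. If $\theta$ has reduced denominator $d$, two cells collide exactly when their contents are congruent modulo $d$. Hence $F_t=C_d$.
\end{proof}

We denote this involution by $\Phi_\lambda$. For $\lambda=(3,3,3)$ the fractions are $\frac14,\frac13,\frac12,\frac23,\frac34$; see Figure~\ref{fig:example}.

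\begin{figure}[htb]
$$T=\begin{array}{|c|c|c|}\hline1&2&5\\\hline3&4&8\\\hline6&7&9\\\hline\end{array}
\qquad
\begin{array}{rl}
&0\ 1\ \bar1\ 0\ [2\ \bar2]\ \bar1\ 1\ 0\\
\xrightarrow{C_4}&0\ 1\ \bar1\ 0\ \bar2\ [2\ \bar1]\ 1\ 0\\
\xrightarrow{C_3}&0\ [1\ \bar1]\ [0\ \bar2]\ \bar1\ 2\ 1\ 0\\
\xrightarrow{C_2}&0\ \bar1\ [1\ \bar2]\ 0\ [\bar1\ 2]\ 1\ 0\\
\xrightarrow{C_3}&0\ \bar1\ \bar2\ 1\ 0\ 2\ \bar1\ 1\ 0\\
\xrightarrow{C_4}&0\ \bar1\ \bar2\ 1\ 0\ 2\ \bar1\ 1\ 0
\end{array}
\qquad
\Phi_\lambda(T)=\begin{array}{|c|c|c|}\hline1&4&6\\\hline2&5&8\\\hline3&7&9\\\hline\end{array}$$
\caption{The involution $\Phi_\lambda$, computed on the contents of the entries $1,\dots,9$. Bars denote negative numbers, and brackets enclose the nontrivial blocks of the next flip. The pair $(\des,\maj)$ goes from $(3,15)$ to $(5,21)$, with sum $(8,36)$.}
\label{fig:example}
\end{figure}

\section{Proofs of the main theorems}\label{sec:proofs}

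We return to an arbitrary compatible triple. For $w\in\cL(P)$ and $1\le i\le p-1$, let
$$e_i(w,t)=\lceil y_t(w_i)-y_t(w_{i+1})\rceil.$$
Write $[A]$ for $1$ if the statement $A$ holds, and $0$ otherwise. At the two ends of the motion,
\begin{equation}\label{eq:ends}
e_i(w,0)=[i\in\Des_\omega(w)],\qquad e_i(w,1)=[i\in\Des_{\omega'}(w)]+\delta(w_i)-\delta(w_{i+1}).
\end{equation}
Since $w_i$ and $w_{i+1}$ are neighbors, Lemma~\ref{lem:collide}(a) shows that they can only collide at a collision time. Hence $e_i(w,t)$ is constant on any interval containing no collision time. The next lemma describes the passage through a collision.

\begin{lemma}\label{lem:local}
Let $0<t<1$, $q=\lfloor y_t\rfloor$, and $\wh w=F_t(w)$. For $t^-<t<t^+$ close enough to $t$, and all $i$,
\begin{equation}\label{eq:local}
e_i(w,t^-)-q(w_i)+q(w_{i+1})=e_i(\wh w,t^+)-q(\wh w_i)+q(\wh w_{i+1}).
\end{equation}
\end{lemma}

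\begin{proof}
Let $f=y_t-q$ be the fractional part of $y_t$, so that $y_s=q+f+(s-t)v$ for all $s$. The difference $f(w_i)-f(w_{i+1})$ lies in $(-1,1)$, and it vanishes exactly when the two letters are in the same $t$-block. In that case their velocities differ. So, for $s\ne t$ close to $t$,
\begin{equation}\label{eq:cases}
e_i(w,s)-q(w_i)+q(w_{i+1})=
\begin{cases}
[f(w_i)>f(w_{i+1})]&\text{between blocks},\\
[(s-t)(v(w_i)-v(w_{i+1}))>0]&\text{within a block}.
\end{cases}
\end{equation}
The same formula holds for $\wh w$, and $f(\wh w_j)=f(w_j)$ for all $j$. This proves~\eqref{eq:local} between blocks. Within a block, the two sides of~\eqref{eq:local} are $[v(w_i)<v(w_{i+1})]$ and $[v(\wh w_i)>v(\wh w_{i+1})]$. These agree because the flip reverses every comparison of velocities in a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relabel}]
The map $\Psi$ is a bijection by Lemma~\ref{lem:flip}. For any $g:P\to\R$ and $w\in\cL(P)$, summation by parts gives
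\begin{align}
\sum_{i=1}^{p-1} i\,(g(w_i)-g(w_{i+1}))&=\sum_{x\in P}g(x)-p\,g(w_p),\label{eq:parts1}\\
\sum_{i=1}^{p-1} (p-i)(g(w_i)-g(w_{i+1}))&=p\,g(w_1)-\sum_{x\in P}g(x).\label{eq:parts2}
\end{align}

For (a), let $E(w,t)=\sum_i i\,e_i(w,t)$. In the setting of Lemma~\ref{lem:local}, the letters $w_p$ and $\wh w_p$ are maximal elements of $P$ lying in the same block. They have the same value of $\delta$, so $q(w_p)=q(\wh w_p)$ by Lemma~\ref{lem:collide}(c). Multiply~\eqref{eq:local} by $i$ and sum over $i$. By~\eqref{eq:parts1}, the terms involving $q$ cancel, leaving
$$E(w,t^-)=E(F_t(w),t^+).$$
Applying this at each collision time in turn, we get $E(w,0)=E(\Psi(w),1)$. By~\eqref{eq:ends} and~\eqref{eq:parts1}, this says that
$$\maj_\omega(w)=\maj_{\omega'}(\Psi(w))+\sum_{x\in P}\delta(x)-p\,\delta_+.$$

For (b), use $E^*(w,t)=\sum_i(p-i)\,e_i(w,t)$. Now $w_1$ and $\wh w_1$ are minimal elements in the same block, so $q(w_1)=q(\wh w_1)$. Equation~\eqref{eq:parts2} gives $E^*(w,t^-)=E^*(F_t(w),t^+)$, and then
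$$\comaj_\omega(w)=\comaj_{\omega'}(\Psi(w))+p\,\delta_--\sum_{x\in P}\delta(x).$$

Part (c) follows by adding (a) and (b), since $\maj+\comaj=p\cdot\des$.

For (d), Lemma~\ref{lem:collide}(c) gives $q(w_j)=q(\wh w_j)$ for every $j$. Thus~\eqref{eq:local} becomes $e_i(w,t^-)=e_i(F_t(w),t^+)$, and so $e_i(w,0)=e_i(\Psi(w),1)$ for every $i$. Now apply~\eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graded} and~\ref{thm:signed}]
By Lemma~\ref{lem:involution}, $\Phi$ is an involution. The sets $\Des_{-\omega}(w)$ and $\Des_\omega(w)$ are complementary in $\{1,\dots,p-1\}$, so
$$\des_{-\omega}=p-1-\des_\omega,\qquad\maj_{-\omega}=\binom p2-\maj_\omega,\qquad\comaj_{-\omega}=\binom p2-\comaj_\omega.$$
Substituting into Theorem~\ref{thm:relabel} for the triple $(\omega,-\omega,\rho)$ proves Theorem~\ref{thm:signed}.

If $P$ is graded and $\omega$ is natural, the usual rank function is a signed rank function with $\rho_-=0$ and $\rho_+=m-1$. This proves Theorem~\ref{thm:graded}. By Lemma~\ref{lem:collide}(b), each incomparable pair collides at most $m$ times, so there are at most $m\binom p2$ flips.
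\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SYT}]
The only minimal cell of $P_\lambda$ has content $0$, and the contents add up to $b(\lambda')-b(\lambda)$. By Theorem~\ref{thm:signed}(b),
$$\comaj(T)+\comaj(\Phi_\lambda(T))=\binom N2+b(\lambda)-b(\lambda').$$
Sch\"utzenberger's evacuation~\cite{Schutzenberger} is an involution on $\SYT(\lambda)$ such that $i$ is a descent of $T$ if and only if $N-i$ is a descent of $\evac(T)$. It therefore exchanges $\maj$ and $\comaj$, and the involution $\evac\circ\,\Phi_\lambda\circ\evac$ proves~(a).

For (b) we use $\Phi_\lambda$ itself. The only maximal cell of $(n^k)$ has content $n-k$, and the average content is $(n-k)/2$. By Theorem~\ref{thm:signed}(c) and (a), the two sums are
$$kn-1-(n-k)=(k-1)(n+1)\quad\text{and}\quad\binom{kn}2-\frac{kn(n-k)}2=\frac{k(k-1)n(n+1)}2.$$

In (c), every maximal chain of $P_\lambda$ has $m$ elements. Apply Theorem~\ref{thm:graded} with the row-by-row labeling.
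\end{proof}

\section{Other properties of the bijections}\label{sec:properties}

\subsection{Symmetries, and the case of two rows}

Transposing a tableau negates its sequence of contents. Rotating a tableau of shape $(n^k)$ by $180$ degrees and complementing its entries reverses this sequence and replaces each $c$ with $n-k-c$. Both operations commute with every $C_d$. Thus our involution commutes with conjugation and rotation, as does Elizalde's involution $\varphi$. The two maps differ in general, since $\varphi$ does not complement the major index \cite[Sec.~8.1]{Elizalde}. They agree for two rows, by \cite[Sec.~5.3]{Elizalde} and the next result.

\begin{proposition}
For $\lambda=(n,n)$, the map $\Phi_\lambda$ is the Lalanne--Kreweras involution.
\end{proposition}

\begin{proof}
Order the intervals $[i,j-1]$, for $1\le i<j\le n$, by inclusion. A tableau $T$, or its Dyck path, corresponds to the order filter $\{[i,j-1]:T(2,i)<T(1,j)\}$. Toggling $[i,j-1]$ means adding or removing it if the result is a filter. In terms of $T$, this swaps $T(2,i)$ and $T(1,j)$ if they are consecutive. The contents of these cells differ by $j-i+1$.

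For $2\le d\le n$, let $\tau_d$ be the product of the toggles with $j-i+1=d$, which form one rank of the poset. The maps $\tau_d$ and $\tau_{d'}$ commute if $|d-d'|\ge2$. Hopkins and Joseph \cite[Secs.~2--3]{HopkinsJoseph} proved that the Lalanne--Kreweras involution equals rowvacuation, which is the product
$$(\tau_n)(\tau_{n-1}\tau_n)\cdots(\tau_2\tau_3\cdots\tau_n).$$

Blocks have at most two cells here, so $C_d=\tau_d\tau_{2d}\tau_{3d}\cdots$. By Proposition~\ref{prop:farey}, $\Phi_\lambda$ applies $\tau_d$ once at each of the fractions $\frac1d,\dots,\frac{d-1}d$, reduced or not. Since $\frac a{d+1}<\frac ad<\frac{a+1}{d+1}$ for $0<a<d$, the letters $\tau_d$ and $\tau_{d+1}$ form the subword $\tau_{d+1}(\tau_d\tau_{d+1})^{d-1}$. The displayed product has the same letters and the same subwords, so the two products differ only by commutations.
\end{proof}

\subsection{The middle flip}

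Since $y_{1/2}=\rho/2$, the $\frac12$-blocks are the maximal runs of letters whose ranks have the same parity. By Lemma~\ref{lem:involution}, $G$ maps the fixed points of $\Phi$ bijectively to the linear extensions whose ranks alternate in parity.

Sorting elements by the parity of their rank is the basis of Br\"and\'en's canonical labelings, for which he decomposed the descent polynomial into products of Eulerian polynomials~\cite{Branden04}. The map $G$ realizes such a decomposition for the original labeling. Call $w$ and $w'$ {\em equivalent} if $G(w)$ and $G(w')$ have the same sequence of $\frac12$-blocks, regarded as sets. Let $A_j(z)$ enumerate permutations of $j$ letters by descents.

\begin{proposition}
Suppose that $(P,\omega)$ is sign-graded. Each equivalence class $K$ is preserved by $\Phi$. If its blocks are $B_1,\dots,B_l$, then $\sum_{w\in K}z^{\des_\omega(w)}=z^h\prod_jA_{|B_j|}(z)$ for some integer $h$.
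\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:involution}. Let $u=G(w)$. The invariance of $E+E^*$ in the proof of Theorem~\ref{thm:relabel} gives $\des_\omega(w)=\sum_ie_i(u,s)$ for $s$ slightly below $1/2$. Sum~\eqref{eq:cases} over $i$, with $t=1/2$. The term $q(u_1)-q(u_p)=\lfloor\rho_-/2\rfloor-\lfloor\rho_+/2\rfloor$ and the terms between blocks are constant on $K$. The other terms count the ascents of $v$ inside the blocks of $u$. As $w$ ranges over $K$, the blocks are ordered independently in all possible ways.
\end{proof}

\section{Two more results on descents of tableaux}\label{sec:tableaux}

The proofs in this section are independent of the construction above, and they are not bijective.

\subsection{Shapes with a symmetric descent distribution}

The following answers a question in \cite[Sec.~8.3]{Elizalde}. The shapes that appear are the $z$-asymmetric partitions of Ayyer and Kumari~\cite{AyyerKumari}. The ``if'' direction is equivalent to a dimension identity of Erickson and Hunziker~\cite{EricksonHunziker}; see also~\cite{Kumari}.

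\begin{theorem}\label{thm:shapes}
The distribution of $\des$ on $\SYT(\lambda)$ is symmetric if and only if $\lambda_i-\lambda'_i$ takes the same value for all $i$ with $\lambda_i\ge i$.
\end{theorem}

\begin{proof}
Let $a_d$ be the number of tableaux with $d$ descents, and let $B_d(z)=\binom{z+N-1-d}N$. The polynomials $B_0,\dots,B_{N-1}$ are linearly independent. By \cite[Prop.~7.19.12 and Cor.~7.21.4]{EC2},
$$\Omega(z):=\sum_da_dB_d(z)=\prod_{x\in P_\lambda}\frac{z+c(x)}{h(x)},$$
where $h(x)$ is the hook length. Comparing roots shows that $B_{N-1-s-d}(z)=(-1)^NB_d(-s-z)$ for all integers $s$ and $d$.

If $a_d=a_{N-1-s-d}$ for all $d$, then $\Omega(z)=(-1)^N\Omega(-s-z)$, so the multiset of contents is invariant under $c\mapsto s-c$. Conversely, this invariance implies that $\sum_da_dB_d=\sum_da_dB_{N-1-s-d}$, and the extreme contents force $s=\lambda_1-k$. Each entry $i+1>1$ in the first column makes $i$ a descent, and each one in the first row makes $i$ a non-descent. So $a_d=0$ outside the interval $[k-1,N-\lambda_1]$, which is preserved by $d\mapsto N-1-s-d$. Linear independence now gives $a_d=a_{N-1-s-d}$.

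Finally, for $\lambda_i\ge i$, the contents of multiplicity at least $i$ form the interval $[i-\lambda'_i,\lambda_i-i]$. This interval is invariant under $c\mapsto s-c$ exactly when $\lambda_i-\lambda'_i=s$.
\end{proof}

\subsection{The remaining case of Sulanke's conjecture}

Encode $T\in\SYT(n^3)$ by the {\em ballot word} whose $i$th letter is the row containing $i$, and let $b_{r,s}$ count the occurrences of $rs$ as a factor, that is, in consecutive positions. Sulanke \cite[Conj.~1]{Sulanke05} conjectured that certain statistics are equidistributed with $\asc$. As explained in \cite[Sec.~6.2]{Elizalde}, they reduce to two cases. One is proved there, and the other is $\st_1=b_{1,2}+b_{2,2}+b_{2,3}-2$.

\begin{theorem}\label{thm:sulanke}
Let $f_j$ be the number of standard Young tableaux of shape $(j+1,j+1,j+1,1^{n-1-j})$. Then
$$\sum_{T\in\SYT(n^3)}z^{\st_1(T)}=\sum_{j=0}^{n-1}f_j\,z^j(1-z)^{2(n-1-j)}=\sum_{T\in\SYT(n^3)}z^{\asc(T)}.$$
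\end{theorem}

\begin{proof}
The letters $2$ cut a ballot word into a nonempty initial run of $1$s, then $n-1$ possibly empty {\em gaps}, and a nonempty final run of $3$s. The two outer runs contribute $2$ to $b_{1,2}+b_{2,2}+b_{2,3}$. A gap contributes $0$ if it has the form $1\cdots3$, it contributes $2$ if it has the form $3\cdots1$, and it contributes $1$ otherwise.

The letters of a gap can be permuted freely without violating the ballot condition. Among their arrangements, those of the form $1\cdots3$, those of the form $3\cdots1$, and those ending in $13$ are equinumerous. So the total weight of the arrangements is $z$ times their number, plus $(1-z)^2$ times the number ending in $13$. Therefore
$$\sum_Tz^{\st_1(T)}=\sum_{\ell=0}^{n-1}W_\ell\,z^{n-1-\ell}(1-z)^{2\ell},$$
where $W_\ell$ counts ballot words with $\ell$ marked factors $132$.

Put $a=n-\ell$. Deleting the marked factors, which cannot overlap, leaves the word of some $U\in\SYT(a^3)$. Copies of $132$ can be inserted after a prefix exactly when that prefix has more $2$s than $3$s. If $g(U)$ is the number of such prefixes, then $W_\ell=\sum_U\binom{g(U)+\ell-1}\ell$.

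Fix the subword of $1$s and $2$s of $U$. Draw these letters as east steps and the $3$s as north steps. The possible words become the lattice paths between two boundaries: the lower one has all its north steps at the end, and the upper one has a north step right after each $2$. A path shares $U(3,1)-1$ east steps with the lower boundary. It shares one east step with the upper boundary for each proper prefix, possibly empty, having equally many $2$s and $3$s. There are $3a-g(U)$ of these.

Elizalde and Rubey \cite[Thm.~2.1]{ElizaldeRubey} proved that, on the paths between any two boundaries, the numbers of east steps shared with the upper and the lower boundary are equidistributed. Hence
$$W_\ell=\sum_{U\in\SYT(a^3)}\binom{3a-U(3,1)+\ell}\ell.$$
Each summand counts the ways to interleave a chain of $\ell$ new cells, placed under $(3,1)$, with the entries larger than $U(3,1)$. Thus $W_\ell=f_{n-1-\ell}$, proving the first equality.

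For the second, the hook length formula gives
$$f_j=\binom{n-1}j\frac{2\,(n+2j+2)!}{(n+2)!\,(j+1)!\,(j+2)!}.$$
Write $(x)_j=x(x+1)\cdots(x+j-1)$. After dividing the middle sum of the theorem by $(1-z)^{3n+1}$, the coefficient of $z^h$ is
\begin{align*}
\sum_jf_j\binom{h+j+n+2}{n+2j+2}
&=\frac{(n+3)_h}{h!}\sum_j\frac{(-h)_j(1-n)_j(h+n+3)_j}{j!\,(2)_j(3)_j}\\
&=\frac{(n+1)_h(n+2)_h(n+3)_h}{(1)_h(2)_h(3)_h}.
\end{align*}
The last step is the Pfaff--Saalsch\"utz identity \cite[Sec.~2.2]{Bailey},
$$\sum_j\frac{(-h)_j(\alpha)_j(\beta)_j}{j!\,(\gamma)_j(1+\alpha+\beta-\gamma-h)_j}=\frac{(\gamma-\alpha)_h(\gamma-\beta)_h}{(\gamma)_h(\gamma-\alpha-\beta)_h},$$
with $(\alpha,\beta,\gamma)=(1-n,h+n+3,2)$. The result is MacMahon's number of plane partitions in a $3\times n\times h$ box. By \cite[Prop.~1]{Sulanke04}, this is the coefficient of $z^h$ in $\sum_Tz^{\asc(T)}/(1-z)^{3n+1}$.
\end{proof}

\section{Triangulations of Gorenstein polytopes}\label{sec:polytopes}

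Linear extensions index the simplices of a unimodular triangulation of the order polytope of $P$. Our method extends to this wider setting.

Let $Q\subset\R^p\times\{1\}$ be a $p$-dimensional lattice polytope. It is {\em Gorenstein of index $r$} if some $g\in\Z^{p+1}$ with last coordinate $r$ satisfies $\ell(g)=1$ for every primitive inward facet normal $\ell$ of the cone over $Q$. Let $\cT$ be the set of maximal simplices of a unimodular triangulation of $Q$. The vertices of $S\in\cT$ form a basis of $\Z^{p+1}$; let $\ell_{S,0},\dots,\ell_{S,p}$ be the dual basis. Fix an interior point $u$ of $Q$ at which none of these functionals vanishes, and let
$$\des_u(S)=|\{i:\ell_{S,i}(u)<0\}|.$$
The generating polynomial of $\des_u$ is the $h^*$-polynomial of $Q$ \cite[Ch.~5]{BeckSanyal}, which is known to be palindromic when $Q$ is Gorenstein~\cite{Stanley78}. Here is a bijective proof of its symmetry.

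\begin{theorem}
If $Q$ is Gorenstein of index $r$, there is a bijection $\Theta:\cT\to\cT$, given by a sequence of exchanges of adjacent simplices, such that $\des_u(S)+\des_u(\Theta(S))=p+1-r$ for all $S$.
\end{theorem}

\begin{proof}
Call the hyperplanes $\ell_{S,i}=j$, for $j\in\Z$, {\em walls}. Choose $u_0,u_1$ near a small positive multiple of $u$, so that every $\ell_{S,i}$ has absolute value less than $1$ at both points, and the same sign as at $u$. Choose them generically, so that no point of the segment from $u_0$ to $g-u_1$ lies on two walls. Each primitive inward facet normal of the cone has values in $(0,1)$ at both ends of the segment. So the segment crosses no wall parallel to a facet of the cone.

Travel along the segment. On crossing a wall parallel to the linear hyperplane $L$, exchange every simplex having a facet in $L$ with the other simplex containing that facet, and fix the rest. The other simplex exists because $L$ is not a facet hyperplane of the cone. Let $\Theta$ be the composition of these involutions.

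Let $H(S,y)=\sum_i\lfloor\ell_{S,i}(y)\rfloor$. We claim that if $S$ is sent to $S'$ at a crossing point $y$, then $H(S,y^-)=H(S',y^+)$ for points $y^-$ just before $y$ and $y^+$ just after it. This is clear if $S$ has no facet in $L$. Otherwise, let $x_1,\dots,x_p$ be the common vertices, and let $x_0\in S$ and $x_0'\in S'$ be the other two. By unimodularity, $x_0+x_0'=\sum_{i\ge1}a_ix_i$ with $a_i\in\Z$, and the last coordinate gives $\sum_ia_i=2$. With $\ell=\ell_{S,0}$, we have
$$\ell_{S',0}=-\ell,\qquad\ell_{S',i}=\ell_{S,i}+a_i\ell\quad(i\ge1).$$
Put $j=\ell(y)\in\Z$. For $i\ge1$, the number $\ell_{S,i}(y)$ is not an integer, since $y$ lies on only one wall. Therefore
$$H(S',y^+)-H(S,y^-)=\lfloor-\ell(y^+)\rfloor-\lfloor\ell(y^-)\rfloor+2j.$$
The two floors are $-j-1$ and $j-1$ if $\ell$ is increasing, and $-j$ and $j$ if it is decreasing. This proves the claim.

It follows that $H(S,u_0)=H(\Theta(S),g-u_1)$. The left side is $-\des_u(S)$. The coordinates of $g$ in any of our bases are integers with sum $r$, so the right side is $r-(p+1-\des_u(\Theta(S)))$.
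\end{proof}

To obtain an involution, one can apply $\Theta$, the identity, or $\Theta^{-1}$ according to whether $\des_u(S)$ is below, at, or above $(p+1-r)/2$.

\section{Further directions}\label{sec:open}

For the statistics $\asc$ and $\maj$ on $\SYT(\lambda)$, Theorem~\ref{thm:SYT} gives an involution whenever the distribution is symmetric. We have not achieved this for $\des$. Distinct corners of $\lambda$ have distinct contents, so Theorem~\ref{thm:signed}(c) applies to the content labeling only for rectangles. Hooks and self-conjugate shapes are handled by the identity and by conjugation, which leaves $(4,3,1)$ and its conjugate as the smallest open cases.

\begin{problem}
Find a direct involution complementing $\des$ on $\SYT(\lambda)$ for all the shapes in Theorem~\ref{thm:shapes}.
\end{problem}

A bijective proof of Theorem~\ref{thm:sulanke} is also missing. It would follow from a construction of either of the involutions in \cite[Conj.~6.9]{Elizalde}, whose existence we have not settled.

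\end{document}
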